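\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal{N}(R)}
\newcommand{\C}{\mathcal{C}(R)}

\begin{document}

\begin{center}
{\bf \Large A Short Proof of Rigidity for}

\vspace{0.09in}

{\bf \Large Complexes of Nonseparating Curves}

\vspace{0.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $R$ be an orientable surface, compact and connected, of genus
$g \geq 2$. Irmak showed that if $R$ has at most $g-1$ boundary
components, then every superinjective simplicial self-map of its complex
of nonseparating curves comes from a homeomorphism. We give a short proof
which treats all genera $g \geq 2$ and any number of boundary components
at once. It rests on two counting arguments and one tree of curves whose
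Dehn twists generate the pure mapping class group. No rigidity theorem for
another complex is used. We deduce the automorphism group of the complex,
and the classification of superinjective maps of the full complex of
curves.
\end{abstract}

\section{Introduction}

Throughout, $R$ is a compact, connected, oriented surface with genus
$g \geq 2$ and $p \geq 0$ boundary components. We write $Mod_R^*$ for the
group of all self-homeomorphisms of $R$ modulo isotopy, where isotopies
may move the boundary. The classes which preserve the orientation and each
boundary component form the subgroup $PMod_R$. A \textit{circle} is a
simple closed curve, and it is \textit{nontrivial} if it cuts off neither
a disk nor a collar of a boundary component. The \textit{complex of
curves} $\C$ has a vertex for each isotopy class of nontrivial circles,
and a simplex for each set of classes that can be realized disjointly. The
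nonseparating classes span the subcomplex $\N$. A simplicial self-map
$\lambda$ of either complex is \textit{superinjective} if
$$i(x,y)=0 \iff i(\lambda(x),\lambda(y))=0$$
for all vertices $x,y$, where $i$ is the geometric intersection number. We
give new proofs of three theorems.

\begin{theorem}\label{theorem1}
Let $g \geq 2$ and $p \geq 0$. The superinjective simplicial maps
$\N \to \N$ are exactly the maps induced by homeomorphisms of $R$.
\end{theorem}

\begin{theorem}\label{theorem2}
Let $g \geq 2$ and $p \geq 0$. The natural homomorphism
$Mod_R^* \to Aut(\N)$ is onto. Its kernel is the center of $Mod_R^*$, and
is trivial unless $(g,p)=(2,0)$.
\end{theorem}

\begin{theorem}\label{theorem3}
Let $g \geq 2$ and $p \geq 0$. The superinjective simplicial maps
$\C \to \C$ are exactly the maps induced by homeomorphisms of $R$.
\end{theorem}

Section 2 describes a finite set $X$ of circles whose twists generate
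$PMod_R$. Section 3 shows that a superinjective map preserves intersection
number one, and respects the twists among the circles of $X$ up to a
common sign. Section 4 realizes the map on $X$ by a homeomorphism and
derives the three theorems. Apart from the basic facts on circles and
twists in \cite[Chapters 1--3]{FM}, the only result we quote is Gervais'
description of generators of $PMod_R$ \cite{Ge}.

Irmak \cite{Ir3} proved Theorem \ref{theorem1} for $p \leq g-1$. She shows
by cases that the types of pairs of pants are preserved, deduces that
intersection number one is preserved, extends the map to separating
circles, and applies Theorem \ref{theorem3}, which she established in
\cite{Ir1,Ir2,Ir3}. For $p \geq 2$ she also patches homeomorphisms of
subsurfaces along paths in the arc complex. Her proof of Theorem
\ref{theorem2} uses a rigidity theorem of Schmutz Schaller \cite{Sc}. The
bound on $p$ was removed by Irmak \cite{Ir4}, for all edge-preserving
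maps, and de Pool \cite{dP} gave another proof for locally injective maps
and $g \geq 3$. We do not treat these wider classes of maps. Both papers
again begin by recovering the adjacencies in a pants decomposition, with
the help of several families of auxiliary curves.

Our simplification comes from reversing this order. One count (Lemma
\ref{torus}) leads to intersection number one before anything is known
about the types of pairs of pants. A second count (Lemma \ref{realize})
then finds all the pairs of pants, because a single circle of $X$ passes
through every one of them. A conjugation argument finishes the proof.

Several of the other ingredients are borrowed. The arc test in Lemma
\ref{dual} goes back to Ivanov \cite{Iv} and Luo \cite[Section 4]{Luo},
and the use of the two circles $t_x^{\pm1}(y)$ is Luo's. Propagating a
sign along intersecting curves, and spreading rigidity by twist
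generators, are ideas of Aramayona and Leininger \cite[Section 3]{AL},
whose techniques are also used in \cite{Ir4}. The adjacency test inside
Lemma \ref{realize} is Irmak's \cite{Ir3}, and cyclic pants decompositions
were used in genus one by Behrstock and Margalit \cite{BM}. We prove each
of these steps in the form in which it is needed.

\section{A Generating Tree of Nonseparating Circles}

We write $t_x$ for the Dehn twist about $x$, and call two circles $x,y$
\textit{dual} if $i(x,y)=1$. Dual circles are nonseparating. By the
classification of surfaces, any two ordered dual pairs differ by a
homeomorphism, and $PMod_R$ is transitive on the vertices of $\N$.

Put $m=-\chi(R)=2g-2+p$. On the torus
$\mathbb{R}/m\mathbb{Z} \times \mathbb{R}/\mathbb{Z}$ take the circles
$$b=\mathbb{R}/m\mathbb{Z} \times \{0\}, \qquad
a_j=\{j\} \times \mathbb{R}/\mathbb{Z} \quad (j=1,\dots,m),$$
with the index $j$ read modulo $m$. Remove the open disk of radius $1/8$
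about each point $(j+\frac12,\frac12)$, and call its boundary $d_j$. Let
$Y_j$ be the pair of pants bounded by $a_j$, $a_{j+1}$ and $d_j$.

For $k=1,\dots,g-1$, glue $d_{2k-1}$ to $d_{2k}$ by the reflection in
$a_{2k}$, and call the resulting circle $c_k$. The segment at height
$\frac12$ which joins $d_{2k-1}$ to $d_{2k}$ across $a_{2k}$ closes up to
a circle $b_k$. The glued surface is orientable, of genus $g$, with $p$
boundary components, and we identify it with $R$. See Figure \ref{model}.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=2.1]
\draw[thick] (1,0) rectangle (6,1);
\foreach \j in {1,...,5} {
  \draw[thick] (\j,0) -- (\j,1);
  \node[above] at (\j,1) {$a_{\j}$};
  \draw[fill=gray!30] (\j+0.5,0.5) circle (0.125);
  \node at (\j+0.5,0.24) {$d_{\j}$};
}
\node[above] at (6,1) {$a_1$};
\node[below] at (3.5,0) {$b$};
\draw[thick] (1.625,0.5) -- (2.375,0.5);
\draw[thick] (3.625,0.5) -- (4.375,0.5);
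\node[above] at (1.83,0.5) {$b_1$};
\node[above] at (3.83,0.5) {$b_2$};
\end{tikzpicture}
\caption{The case $g=3$, $p=1$. Opposite sides are identified,
$c_1=d_1=d_2$ and $c_2=d_3=d_4$.}
\label{model}
\end{center}
\end{figure}

Set
$$P=\{a_1,\dots,a_m,c_1,\dots,c_{g-1}\}, \qquad
X=P \cup \{b,b_1,\dots,b_{g-1}\}.$$
The $3g-3+p$ circles of $P$ form a pants decomposition with pieces
$Y_1,\dots,Y_m$. The pairs $(b,a_j)$, $(b_k,a_{2k})$ and $(b_k,c_k)$ are
dual, and all other pairs in $X$ are disjoint. So $X$ consists of
nonseparating circles, and its dual pairs are the edges of a tree with
vertex set $X$. Moreover $X$ \textit{fills} $R$, that is, cuts it into
disks and boundary collars.

For $j \neq l$, the circles $b,a_j,a_l$ cut the holed torus into two
rectangles with holes. Take the one containing $d_j,\dots,d_{l-1}$, push
its outer boundary slightly inside, and let $\tau_{j,l}$ be the twist
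about this circle. Put $\tau_{l,l}=1$. We use the following part of
Gervais' presentation. He states it for mapping classes which fix
$\partial R$ pointwise, and that group maps onto $PMod_R$.

\begin{theorem}[{\cite[Theorem 1]{Ge}}]\label{gervais}
The twists $t_b$, $t_{b_k}$, $t_{a_j}$ and $\tau_{j,l}$ generate $PMod_R$.
For $1 \leq j<l \leq n \leq m$ they satisfy the star relation
$$\tau_{j,l}\,\tau_{l,n}\,\tau_{n,j}=(t_{a_j}t_{a_l}t_{a_n}t_b)^3.$$
\end{theorem}

\begin{lemma}\label{generate}
The twists about the circles of $X$ generate $PMod_R$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 1]{Ge}. Let $H$ be the subgroup that they
generate. It contains the right side of every star relation. It also
contains $\tau_{l,l+1}=t_{d_l}$, which is trivial or equal to some
$t_{c_k}$. Suppose $j<l$. The relation with $n=l$ shows that
$\tau_{j,l} \in H$ if and only if $\tau_{l,j} \in H$. If $l<m$, the
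relation with $n=l+1$ shows that $\tau_{j,l} \in H$ implies
$\tau_{l+1,j} \in H$. By induction on $l-j$, all the $\tau_{j,l}$ and
$\tau_{l,j}$ lie in $H$.
\end{proof}

\section{Superinjective Simplicial Maps of $\N$ and Dual Circles}

Give $R$ a hyperbolic metric with geodesic boundary. From now on
$\lambda : \N \to \N$ is a superinjective simplicial map, and $x'$ denotes
the geodesic in the class $\lambda(x)$. For a set $S$ of circles we put
$S'=\{x' : x \in S\}$. Composing $\lambda$ with a homeomorphism, on either
side, gives another superinjective map.

\begin{lemma}\label{injective}
The map $\lambda$ is injective.
\end{lemma}

\begin{proof}
Let $x \neq y$ be vertices. If they intersect, so do $x'$ and $y'$. If
not, then $y$ is nontrivial in $R$ cut along $x$, so some circle $z$
misses $x$ and intersects $y$. The circle $w=t_z(y)$ is nonseparating,
misses $x$, and has $i(w,y)=i(z,y)^2>0$. Thus $i(w',x')=0<i(w',y')$.
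\end{proof}

\begin{lemma}\label{torus}
Let $x,y$ be dual, and let $S=\{x,\,y,\,t_x(y),\,t_x^{-1}(y)\}$. Then the
circles of $S'$ lie in a one-holed torus $F \subset R$.
\end{lemma}

\begin{proof}
Precomposing $\lambda$ with a homeomorphism, we may take
$(x,y)=(c_1,b_1)$. Let $Q=P \setminus \{a_2,c_1\}$, and note that
$a_1 \in Q$. Each circle of $Q$ is dual to a circle of
$B=\{b,b_2,\dots,b_{g-1}\}$, and the circles of $Q \cup B$ miss those of
$S$.

The union of $S'$ is connected, since $x'$ meets the other three circles.
Let $F$ be a thin regular neighborhood of this union, together with those
complementary components which are disks or boundary collars. The circles
of $Q' \cup B'$ lie outside $F$. By a \textit{frontier circle} we mean a
component of $\partial F \setminus \partial R$; all of these are
nontrivial. Each member of $Q' \cup \{x'\}$ intersects a member of
$B' \cup \{y'\}$, and the latter miss $\partial F$. Therefore
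\begin{equation}\label{frontier}
\mbox{no member of $Q' \cup \{x'\}$ is isotopic to a frontier circle.}
\end{equation}

Let $Z$ be the component of $R \setminus F$ containing $a_1'$, and let $s$
be a frontier circle which borders $Z$. By (\ref{frontier}) and Lemma
\ref{injective}, $Q' \cup \{x',s\}$ consists of $3g-3+p$ disjoint,
pairwise nonisotopic, nontrivial circles. So it is a pants decomposition.

A second frontier circle would be disjoint from this decomposition, hence
isotopic to one of its members, hence isotopic to $s$ by (\ref{frontier}).
The annulus between it and $s$ would contain $F$ or $Z$, according to the
side of $s$ on which it lies. It would then contain $x'$ or $a_1'$,
contrary to (\ref{frontier}). Thus
\begin{equation}\label{small}
\mbox{$s$ is the only frontier circle, and $x'$ cuts $F$ into pairs of pants.}
\end{equation}
Since $x'$ does not separate $R$, it follows that $x'$ does not separate
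$F$. So $F$ is one pair of pants glued to itself along $x'$.
\end{proof}

Recall that the nontrivial circles in a one-holed torus are classified by
their homology classes up to sign, and that their geometric intersection
number is the absolute value of the algebraic one. Cutting a one-holed
torus along an essential arc leaves an annulus.

\begin{lemma}\label{dual}
If $x,y$ are dual, then $x',y'$ are dual, and there is a unique sign
$\epsilon=\epsilon(x,y) \in \{1,-1\}$ such that
$$\lambda(t_x^{\,n}(y))=t_{x'}^{\,\epsilon n}(y') \quad \mbox{for } n=\pm1.$$
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{torus}, isotoped to have geodesic boundary. There
are distinct circles $u,x,y,v$ such that consecutive ones are dual and all
other pairs are disjoint, because $a_1,b,a_2,b_1$ is such a sequence.

The geodesic $u'$ crosses $x'$, so it enters $F$. It is distinct and
disjoint from $y'$, so it is not contained in $F$. Hence $u' \cap F$
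contains an essential arc, and $y'$ is the core of the annulus
complementary to this arc. Likewise $v' \cap F$ contains an essential arc
whose complementary annulus has core $x'$. The two arcs are disjoint.
After collapsing $\partial F$ to a point, they become simple loops on a
torus, homotopic to $y'$ and $x'$, which have only that point in common.
So the algebraic intersection number of $x'$ and $y'$ has absolute value
at most one. As $i(x',y') \neq 0$, we get $i(x',y')=1$.

The circles $t_x^{\pm1}(y)$ are dual to both $x$ and $y$. By what we have
just proved, their images are two distinct circles in $F$ dual to both
$x'$ and $y'$. The only such circles are those of class $[y'] \pm [x']$,
namely $t_{x'}^{\pm1}(y')$.
\end{proof}

\begin{lemma}\label{sign}
The sign $\epsilon(x,y)$ is the same for all dual pairs $x,y$ in $X$.
\end{lemma}

\begin{proof}
Dual circles satisfy $t_x^{\pm1}(y)=t_y^{\mp1}(x)$, so
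$\epsilon(x,y)=\epsilon(y,x)$. Since $X$ is a tree, it remains to compare
$\epsilon=\epsilon(x,y)$ with $\delta=\epsilon(x,z)$ when $y,z$ are
disjoint and both dual to $x$. The circles $t_x(y)$ and $t_x(z)$ are
disjoint, and hence so are their images $t_{x'}^{\epsilon}(y')$ and
$t_{x'}^{\delta}(z')$. As $y',z'$ are disjoint and both dual to $x'$,
these images have algebraic intersection number $\pm(\epsilon-\delta)$.
Thus $\epsilon=\delta$.
\end{proof}

We call this common value the \textit{sign of} $\lambda$. Following
$\lambda$ by a homeomorphism keeps the sign if the homeomorphism preserves
orientation, and changes it otherwise.

\section{Realizing Superinjective Simplicial Maps by Homeomorphisms}

\begin{lemma}\label{realize}
Some orientation preserving homeomorphism $h$ of $R$ satisfies $h(x)=x'$
for all $x \in X$.
\end{lemma}

\begin{proof}
By Lemmas \ref{injective} and \ref{dual}, $\lambda$ preserves all
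intersection numbers within $X$, and $P'$ is a pants decomposition. Cut
$R$ along $P'$. We get $m$ pairs of pants, and $b'$ falls into $m$ arcs.
Each boundary circle of a pair of pants carries at most one endpoint of
these arcs, so no pair of pants contains two of them. Hence each contains
exactly one. Its boundary therefore consists of two of the circles $a_j'$,
consecutive along $b'$, and a third circle which is some $c_k'$ or lies in
$\partial R$.

We claim that $a_j'$ and $a_{j+1}'$ are consecutive along $b'$. This is
automatic if $m \leq 3$. Otherwise, glue $Y_{j-1},Y_j,Y_{j+1}$ along $a_j$
and $a_{j+1}$ to form a five-holed sphere. In it choose a circle $w$
separating $a_{j-1} \cup d_{j+1}$ from $d_{j-1} \cup d_j \cup a_{j+2}$.
Each of $a_j$ and $a_{j+1}$ splits both of these groups, so $w$ intersects
both circles essentially. Also $w$ crosses $b$ an odd number of times, so
it is nonseparating in $R$. Now $w'$ meets $a_j'$ and $a_{j+1}'$ and no
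other circle of $P'$. Some arc of $w'$ thus joins them within one pair of
pants, which proves the claim.

Orient $b'$ so that it meets $a_1',\dots,a_m'$ in this cyclic order, and
let $Y_j'$ be the pair of pants containing its arc from $a_j'$ to
$a_{j+1}'$. The circle $b_k'$ meets $P'$ once on $a_{2k}'$, once on
$c_k'$, and nowhere else. So it has one arc in each of $Y_{2k-1}'$ and
$Y_{2k}'$, and $c_k'$ is the third boundary circle of both. This accounts
for both sides of every $c_k'$, so the remaining third circles lie in
$\partial R$.

Thus the $Y_j'$ are glued in the same pattern as the $Y_j$. Also, $X$ and
$X'$ leave in $Y_j$ and $Y_j'$ either one arc or two disjoint arcs,
joining corresponding boundary circles. Cutting along these arcs gives two
annuli, or two disks, with the same cyclic sequence of labels on the
boundary. Hence there are orientation preserving homeomorphisms
$Y_j \to Y_j'$ which match corresponding boundary circles and arcs. On
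each circle of $P$, the maps from its two sides have the same direction
and agree at the endpoints of the arcs, so they are isotopic relative to
these points. After an adjustment in collars they glue to the required
$h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Homeomorphisms preserve intersection numbers, so they induce
superinjective maps. For the converse, call a superinjective map
\textit{normalized} if it fixes every vertex of $X$ and has sign $1$. We
can normalize any $\lambda$ by following it with an orientation reversing
homeomorphism, if its sign is $-1$, and then with the inverse of the
homeomorphism given by Lemma \ref{realize}. So it suffices to show that a
normalized map $\lambda$ is the identity.

Let $t=t_x^{\pm1}$ with $x \in X$. We check that $\mu=t^{-1}\lambda t$ is
again normalized. For every $y \in X$, the map $\lambda$ fixes $t(y)$:
either $t(y)=y$, or $y$ is dual to $x$ and Lemma \ref{dual} applies with
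$\epsilon=1$. So $\mu$ fixes every vertex of $X$. If $y \in X$ is dual to
$x$, then
$$\mu(t^{-1}(y))=t^{-1}(\lambda(y))=t^{-1}(y),$$
so $\mu$ has sign $1$ by Lemma \ref{sign}.

By Lemma \ref{generate} and induction on word length, $f^{-1}\lambda f$ is
normalized for every $f \in PMod_R$. In particular $\lambda(f(b))=f(b)$.
Every vertex of $\N$ has the form $f(b)$, so $\lambda$ is the identity.
\end{proof}

The other two theorems are now short deductions.

\begin{proof}[Proof of Theorem \ref{theorem2}]
Automorphisms are superinjective, so the homomorphism is onto. Let $f$ lie
in its kernel $K$. Then $f$ preserves orientation, since otherwise it
would send $t_b(a_1)$ to $t_b^{-1}(a_1)$. The circles of $X$ are pairwise
nonisotopic and in minimal position, no three of them intersect pairwise,
and they fill $R$. The Alexander method \cite[Proposition 2.8]{FM}
therefore says that $f$ has a representative preserving each of them, and
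that $f=1$ if this representative fixes every vertex and directed edge of
the graph $\bigcup X$.

Two circles of $X$ meet at most once, so every vertex is fixed. Since $f$
preserves algebraic intersection numbers and the tree $X$ is connected,
$f$ either preserves the directions of all the circles of $X$ or reverses
them all. In the first case $f=1$. In the second, $f$ reverses $b$ while
fixing $m$ points on it, so $m=2$ and $(g,p)=(2,0)$. Thus $K$ is trivial
if $(g,p) \neq (2,0)$, and always has order at most two. Being normal, it
is central. Conversely, a central element $f$ satisfies
$t_{f(x)}^{\pm1}=ft_xf^{-1}=t_x$ for every vertex $x$, so it lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
Now let $\lambda$ be a superinjective simplicial map of $\C$. The proof of
Lemma \ref{injective}, with $w=z$, shows that it is injective. The proof
of Lemma \ref{torus} applies unchanged as far as (\ref{small}). So for
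dual $x,y$, the surface $F$ is a one-holed torus, or a four-holed sphere
containing three components of $\partial R$. In the first case $x'$ and
$y'$ are both nonseparating. In the second, each of them cuts off a pair
of pants containing two components of $\partial R$. Since the tree $X$ is
connected, the same alternative holds throughout $X$. The second one,
applied to $P'$, would give $2(3g-3+p) \leq p$, which is false. So $b'$ is
nonseparating. Precomposing with homeomorphisms, we see that $\lambda$
maps $\N$ into $\N$.

By Theorem \ref{theorem1} we may now assume that $\lambda$ fixes every
vertex of $\N$. Let $s$ be a nontrivial separating geodesic. Then $s'$ is
separating, by injectivity, and $s$ and $s'$ intersect the same
nonseparating circles. Let $W$ be a side of $s$ of positive genus. It is
filled by nonseparating circles, as the construction of $X$ shows in any
positive genus. The geodesic $s'$ intersects none of these, so it misses
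the interior of $W$. Hence $W$ lies in a side $W'$ of $s'$, which then has
positive genus. By the same argument $s$ misses the interior of $W'$. As
$s \subset W'$, this gives $s=s'$.
\end{proof}

\end{document}
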